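\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Differentiability of the $L^q$ spectrum on overlapping sponges]{The $L^q$ spectrum of self-affine measures on overlapping sponges is differentiable at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

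\begin{abstract}
We prove that the $L^q$ spectrum of every self-affine measure on every sponge in $\R^d$ is differentiable at $q=1$. No separation or arithmetic condition is assumed, and the linear parts may generate any virtually abelian group. The reason is a concentration phenomenon: outside a set of measure at most a positive power of $\delta$, all balls of radius $\delta$ have nearly the same mass exponent. The derivative is expressed through entropies of quotient random walks, and it depends continuously on the weights. In contrast, we give a Bara\'nski sponge with five maps for which the natural closed form expression for the spectrum fails at every $q\neq1$, including the box dimension. These results answer a three-part question of Kolossv\'ary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $L^q$ spectrum $T(\nu,q)$ of a measure $\nu$ is the growth exponent of its $q$-th moment sums. It vanishes at $q=1$, and its regularity there has a special meaning. If it is differentiable at $1$, then the derivative gives the dimension of $\nu$~\cite{Ngai}, and the balls whose mass disagrees with this dimension carry polynomially little measure. Every self-affine measure is exact dimensional~\cite{FengHu,Feng}, but the proof uses the ergodic theorem and gives no such rate.

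For self-similar measures with arbitrary overlaps, Shmerkin and Solomyak~\cite[Theorem~5.1 and Remark~5.2]{SS} identified the derivative from the right. For self-affine measures, differentiability has usually been read off from a formula for the spectrum. This is the case for Bedford--McMullen sponges~\cite{Olsen}, planar carpets~\cite{Fraser} and Lalley--Gatzouras sponges~\cite{K}. Kolossv\'ary~\cite{K} found a variational formula, and a closed form upper bound, for all sponges satisfying his separation of principal projections condition (SPPC). He asked~\cite[Question~4.1]{K} whether the closed form is exact on some interval of $q$, whether such an interval contains $0$, and whether the spectrum is always differentiable at $1$.

Once overlaps are allowed, no general formula is available. Indeed, Banaji~\cite{Banaji} has recently shown that the box dimension of a self-affine set, which is the value of the spectrum at $q=0$, need not exist. Our aim is to show that, on sponges, no pattern of overlaps can destroy the regularity at $q=1$.

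\subsection*{Main contribution}
The main result, Theorem~\ref{thm:Lq}, states that every self-affine measure $\nu$ on a sponge satisfies
\[
\lim_{q\to1}\frac{\underline T(\nu,q)}{1-q}=\lim_{q\to1}\frac{\overline T(\nu,q)}{1-q}=\dim_{\mathrm H}\nu .
\]
It is deduced from a large deviation bound for the local dimension, Theorem~\ref{thm:conc}. We highlight the following points.
\begin{itemize}
\item There is no separation condition. Exact overlaps, arbitrarily close near-overlaps and coinciding Lyapunov exponents are all allowed, in the system and in its projections.
\item The limit is two-sided. The main difficulty is $q<1$, where one must show that overlaps which lower the dimension at typical points do so outside an exponentially small set of words.
\item The dimension is a continuous function of the weights, see Corollary~\ref{cor:cont}.
\item The other two parts of Kolossv\'ary's question have a negative answer. By Proposition~\ref{prop:example}, the closed form can fail for all $q\neq 1$, already in $\R^3$ and under the SPPC.
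\end{itemize}
The proof builds on the recent solution of the exact overlaps conjecture on the line by OpenAI~\cite{OpenAI} and by Kittle and Kogler~\cite{KK}. Section~\ref{sec:entropy} explains which ideas come from these and other works.

\subsubsection*{Structure of paper}
The rest of this section fixes the setting. Section~\ref{sec:entropy} states the main entropy estimate, and Section~\ref{sec:results} states its consequences for the $L^q$ spectrum. Section~\ref{sec:discussion} contains a discussion and the counterexample. The remaining proofs occupy Sections~\ref{sec:prelim} to~\ref{sec:proofLq}.

\subsection{The $L^q$ spectrum}
Let $\nu$ be a compactly supported Borel probability measure on $\R^d$. Write $T_\delta(\nu,q)$ for the supremum of $\sum_i\nu(B(x_i,\delta))^q$ over all families of disjoint closed balls centred in the support of $\nu$. The lower and upper $L^q$ spectra $\underline T(\nu,q)$ and $\overline T(\nu,q)$ are the lower and upper limits of $\log T_\delta(\nu,q)/(-\log\delta)$ as $\delta\to0$. When they agree we write $T(\nu,q)$. Let $\mathcal D_\delta$ be the grid of half-open cubes of diameter $\delta$. For fixed $q>0$ we use the standard comparison
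\begin{equation}\label{eq:grid}
T_\delta(\nu,q)\asymp\sum_{Q\in\mathcal D_\delta}\nu(Q)^q .
\end{equation}

\subsection{Self-affine sponges and measures}
Let $\{f_i(x)=A_ix+t_i\}_{i\in\I}$ be a finite iterated function system (IFS) of invertible affine contractions of $\R^d$, with attractor $F$. Fix $0<\theta_0\le\theta<1$ such that
\begin{equation}\label{eq:theta}
\theta_0|x|\le|A_ix|\le\theta|x|\qquad(i\in\I,\ x\in\R^d).
\end{equation}
\emph{Throughout the paper we assume that the group $\Gamma$ generated by the $A_i$ has an abelian subgroup of finite index.} This holds for sponges, where the $A_i$ are diagonal. It also holds for the box-like systems of~\cite{Fraser,FJ}, where they are products of diagonal and permutation matrices, for systems with a common linear part, and for self-similar systems on the line and in the plane.

Let $\mu$ be a probability vector on $\I$ with positive entries, and let $\ii=i_1i_2\ldots$ be a random sequence with law $\mu^{\mathbb N}$. For a word $u=u_1\ldots u_n$ put $f_u=f_{u_1}\circ\dots\circ f_{u_n}$ and $A_u=A_{u_1}\cdots A_{u_n}$, and write $\ii|n=i_1\ldots i_n$. The self-affine measure $\nu=\nu_\mu$ is the law of $\pi(\ii)=\lim_n f_{\ii|n}(0)$.

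Logarithms are natural, $H$ denotes Shannon entropy, $I(\cdot\,;\cdot)$ mutual information, and $\lfloor x\rfloor$ the coordinatewise integer part.

\section{Entropy at the scale of the cylinders}\label{sec:entropy}

\subsection{Lyapunov splitting and quotient walks}
A subspace is \emph{invariant} if it is preserved by every $A_i$.

\begin{lemma}\label{lem:split}
There are invariant subspaces with $\R^d=E_1\oplus\dots\oplus E_s$, and numbers $0<\chi_1<\dots<\chi_s$, with the following properties.
\begin{enumerate}[\rm(a)]
\item Every invariant subspace $W$ is the direct sum of the spaces $W\cap E_j$.
\item For every $\eps>0$ there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$,
\[
e^{-(\chi_j+\eps)n}|x|\le|A_{\ii|n}x|\le e^{-(\chi_j-\eps)n}|x|\qquad(x\in E_j,\ 1\le j\le s).
\]
\end{enumerate}
\end{lemma}

For a sponge, $E_j$ is spanned by the coordinate axes with Lyapunov exponent $\chi_j$. The general case is proved in Section~\ref{sec:prelim}. Put $V_j=E_{j+1}\oplus\dots\oplus E_s$, and let $\Pi_j$ be the projection onto $E_1\oplus\dots\oplus E_j$ along $V_j$. It commutes with every $A_i$.

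If $W$ is invariant, then $f_u$ induces an affine map $f_u\bmod W$ of $\R^d/W$. Define
\[
h(W)=\lim_{n\to\infty}\frac{H(f_{\ii|n}\bmod W)}{n},\qquad
\chi(W)=\sum_{j=1}^s\chi_j\dim(W\cap E_j)=-\sum_{i\in\I}\mu(i)\log\big|\det(A_i|_W)\big| .
\]
The limit exists by subadditivity. With the convention $1/\chi_{s+1}=0$, set
\begin{equation}\label{eq:D}
\kappa_j=\inf_{\substack{W\supseteq V_j\\ W\text{ invariant}}}\big\{h(W)+\chi(W)-\chi(V_j)\big\},
\qquad
D=\sum_{j=1}^s\Big(\frac1{\chi_j}-\frac1{\chi_{j+1}}\Big)\kappa_j .
\end{equation}

\subsection{The entropy estimate}
Each $W$ in~\eqref{eq:D} describes a way to cover the projection $\Pi_jF$: list the cylinder maps modulo $W$, and cover the directions of $W$ by volume. Our main technical result says that nothing more efficient is possible. For a word $u$ let
\[
\ell_j(u)=\big\lfloor \Pi_jA_u^{-1}f_u(0)\big\rfloor .
\]
This is the position of the projected cylinder in a grid of its own shape and size.

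\begin{theorem}\label{thm:entropy}
For every $\eps>0$ there are arbitrarily large $m$ such that
\[
H\big(\ell_j(\ii|m)\,\big|\,A_{\ii|m}\big)\ge m(\kappa_j-\eps)\qquad\text{for all }1\le j\le s .
\]
\end{theorem}

\subsubsection*{Main idea of proof}
As in~\cite{GSSY}, we condition on the linear parts of long blocks. This costs little entropy and turns $\nu$ into an infinite convolution. Suppose that some entropy is hidden below the scale of the cylinders. A key lemma of~\cite{OpenAI} turns such entropy into fair two-point distributions at finer scales, and blocks of very different lengths supply many of them at one scale. Both the lemma and the use of several block lengths are due to~\cite{OpenAI}. Rapaport~\cite{Rapaport} extended them to homogeneous diagonal systems.

In our setting the shape of the scale is random, and we use a second moment argument to prevent the pairs from accumulating at rare scales. Adding up the pairs, in the spirit of the variance summation of~\cite{KK}, shows that Gaussian noise along some line barely raises the entropy. A stationary measure on projective space and submodularity then promote the line to an invariant subspace, and we pass to the quotient. That saturation along invariant subspaces is the obstruction in higher dimensions was discovered by Hochman~\cite{Hochman}.

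\section{Application to the $L^q$ spectrum}\label{sec:results}

\begin{theorem}\label{thm:conc}
For every $\eps>0$ there is $c>0$ such that, for all small $\delta>0$,
\[
\nu\big\{x:\ \delta^{D+\eps}\le\nu(B(x,\delta))\le\delta^{D-\eps}\big\}\ge1-\delta^{c}.
\]
\end{theorem}

By the Borel--Cantelli lemma, $\nu$ is then exact dimensional with $\dim_{\mathrm H}\nu=D$. The polynomial bound on the exceptional set gives our main result.

\begin{theorem}\label{thm:Lq}
Let $\nu$ be a self-affine measure on $\R^d$ whose linear parts generate a virtually abelian group, for instance any self-affine measure on a sponge. Then $\underline T(\nu,\cdot)$ and $\overline T(\nu,\cdot)$ are differentiable at $q=1$, and both derivatives equal $-\dim_{\mathrm H}\nu=-D$.
\end{theorem}

\begin{corollary}\label{cor:cont}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For $\alpha\ne D$, the set of points at which $\nu$ has local dimension $\alpha$ is empty or has Hausdorff dimension strictly less than $\alpha$.
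\item For a fixed IFS, the function $\mu\mapsto\dim_{\mathrm H}\nu_\mu$ is continuous on the open simplex.
\end{enumerate}
\end{corollary}

These statements are proved in Section~\ref{sec:proofLq}.

\section{Discussion and a worked out example}\label{sec:discussion}

The expression for $D$ has the form of the Ledrappier--Young formula~\cite{FengHu,Feng}, with $\kappa_j$ in place of the projection entropies. What matters for Theorem~\ref{thm:conc} is that $\kappa_j$ can be approximated from both sides using finite blocks: from above by its definition, and from below by Theorem~\ref{thm:entropy}. Both tails thereby reduce to large deviations for independent random variables. For $d=1$, the identity $\dim_{\mathrm H}\nu=D$ is the entropy rate formula of~\cite{OpenAI}, see also~\cite{KK}, and Theorem~\ref{thm:Lq} can be deduced from it. For homogeneous sponges with distinct exponents and no exact overlaps in any coordinate, the dimension was found in~\cite{Rapaport}.

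Theorem~\ref{thm:Lq} cannot be improved to a second derivative, even for separated planar carpets~\cite[Section~4.1]{K}. We do not claim that $T(\nu,q)$ exists for $q\neq1$. Nor does our proof cover general linear parts, for which conditioning on them costs a positive amount of entropy.

\begin{question}
Is the $L^q$ spectrum of every self-affine measure differentiable at $q=1$?
\end{question}

\subsection{A Bara\'nski sponge for which the closed form fails}
We recall the formulas of~\cite{K}, which are used only in this section. Consider a sponge satisfying the SPPC, with contraction ratios $\lambda_i^{(n)}$. Let $\mathcal A$ be the set of orderings $\sigma$ of the coordinates that are realised by stopping times. Let $\mu_n^\sigma$ be the probability vector obtained from $\mu$ by merging the maps which agree in the coordinates $\sigma_1,\dots,\sigma_n$. Put $T_0^\sigma=0$, and define $T_n^\sigma=T_n^\sigma(q)$ recursively by requiring that
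\[
p_n^*(i)=\mu_n^\sigma(i)^q\prod_{l\le n}\big(\lambda_i^{(\sigma_l)}\big)^{T_l^\sigma-T_{l-1}^\sigma}
\]
is a probability vector. For probability vectors $p_1,\dots,p_d$ on the merged alphabets, put $\chi_l^\sigma(p_n)=-\sum_ip_n(i)\log\lambda_i^{(\sigma_l)}$. Define $C_d,\dots,C_1$ by the equations $\sum_{n\ge l}C_n\chi_l^\sigma(p_n)=1$ for $1\le l\le d$. Then \cite[Theorems~2.1 and~3.3]{K} give
\[
T(\nu,q)=\max_{\sigma\in\mathcal A}\ \max\ \sum_{n}C_n\Big(H(p_n)+q\sum_ip_n(i)\log\mu_n^\sigma(i)\Big),
\]
where the inner maximum is over the $(p_1,\dots,p_d)$ for which all $C_n\ge0$. In terms of relative entropy this reads
\begin{equation}\label{eq:K}
T(\nu,q)=\max_{\sigma\in\mathcal A}\ \max\ \Big(T_d^\sigma(q)-\sum_nC_nH(p_n\|p_n^*)\Big).
\end{equation}
Hence $T(\nu,q)\le\max_\sigma T_d^\sigma(q)$. In the plane, equality holds for $q\in(0,1]$~\cite{Fraser}, but may fail for $q>1$~\cite{FLMY}.

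\begin{prop}\label{prop:example}
Consider the five maps
\[
f_0(x)=\mathrm{diag}\big(\tfrac12,\tfrac14,\tfrac13\big)x,\qquad
f_{kl}(x)=\mathrm{diag}\big(\tfrac12,\tfrac13,\tfrac14\big)x+\big(\tfrac12,\tfrac k3,\tfrac{l+1}4\big),\quad k,l\in\{1,2\},
\]
with weight $1/2$ on $f_0$ and $1/8$ on each $f_{kl}$. They define a Bara\'nski sponge, and
\[
T(\nu,q)<\max_{\sigma\in\mathcal A}T_3^\sigma(q)\qquad\text{for every }q\ne1 .
\]
\end{prop}

\begin{proof}
On each axis the first level intervals coincide or have disjoint interiors, so the sponge is of Bara\'nski type and satisfies the SPPC. The set $\mathcal A$ consists of $\sigma=(1,2,3)$ and $\sigma'=(1,3,2)$. For both orderings $T_1=1-q$. The increments $r=T_2^\sigma-T_1$ and $r'=T_2^{\sigma'}-T_1$ solve
\[
4^{-r}+2^{1-q}3^{-r}=2,\qquad 3^{-r'}+2^{1-q}4^{-r'}=2,
\]
so both have the sign of $1-q$. Put $\alpha=4^{-r}$, $\beta=3^{-r'}$, $u_0=\alpha\beta/2$ and $u_1=(2-\alpha)(2-\beta)/2$. Then
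\[
u_0+u_1=1+(1-\alpha)(1-\beta)>1 .
\]
The equations for $n=3$ give $T_3^\sigma=1-q+r+r'+w$ and $T_3^{\sigma'}=1-q+r+r'+w'$, where
\[
u_03^{-w}+u_14^{-w}=1,\qquad u_04^{-w'}+u_13^{-w'}=1 .
\]
In particular $w,w'>0$.

Suppose that $T(\nu,q)=\max\{T_3^\sigma,T_3^{\sigma'}\}$ and that the maximum in~\eqref{eq:K} is attained at $\sigma$. Then $w\ge w'$. Since $C_3>0$, the maximiser has $p_3=p_3^*$, which gives mass $y=u_03^{-w}$ to $f_0$. The constraint $C_2\ge0$ means $\chi_2^\sigma(p_3^*)\le\chi_3^\sigma(p_3^*)$, that is, $y\le1/2$. Therefore
\[
u_04^{-w}+u_13^{-w}=y(3/4)^w+(1-y)(4/3)^w>1 .
\]
This forces $w'>w$, a contradiction. If the maximum is attained at $\sigma'$, the same argument applies with the roles of $u_0$ and $u_1$ exchanged.
\end{proof}

\begin{remark}
The closed form does give the box dimension of the sponge in \cite[Section~4.2]{K}, as conjectured there. We use the notation of that section and take $\delta=N^{-n}$. The level $n$ cuboids have disjoint interiors and all sides at least $\delta$, so a cube of side $\delta$ meets boundedly many of them. By projecting to the first two axes, the copy of $F$ in the cuboid of a word $u$ needs $\gtrsim\max\{(\lambda_u^{(1)}/\delta)^t,\lambda_u^{(2)}/\delta\}$ such cubes. Summing over $u$ gives $\underline{\dim}_{\mathrm B}F\ge\max\{T_3^\sigma,T_3^\omega\}$, which matches the upper bound.
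\end{remark}

\section{Proof of Lemma~\ref{lem:split} and preliminary estimates}\label{sec:prelim}

Fix a normal abelian subgroup $\Gamma_0$ of finite index in $\Gamma$, and a set of coset representatives. From now on $C$ denotes a constant that may change from line to line. Unless a subscript indicates otherwise, it depends only on the IFS and the weights under consideration.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Grouping the joint generalised eigenspaces of $\Gamma_0$ gives $\R^d=\bigoplus_\alpha R_\alpha$. Here the $\alpha\colon\Gamma_0\to\R$ are distinct homomorphisms, and all eigenvalues of $\gamma\in\Gamma_0$ on $R_\alpha$ have modulus $e^{\alpha(\gamma)}$. Every invariant subspace splits accordingly, and $\Gamma$ permutes the $R_\alpha$. The group $\Gamma_0$ is finitely generated. Writing $\gamma$ as a product of powers of generators gives $\|\gamma|_{R_\alpha}\|\le C(1+|\gamma|)^Ce^{\alpha(\gamma)}$, where $|\gamma|$ is the word length.

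Write $A_{\ii|n}=\gamma_ng_n$, with $\gamma_n\in\Gamma_0$ and $g_n$ a coset representative. Then $\gamma_{n-1}^{-1}\gamma_n=g_{n-1}A_{i_n}g_n^{-1}$. So $|\gamma_n|\le Cn$, and $\alpha(\gamma_n)$ is an additive functional of the finite irreducible Markov chain $(g_{n-1},i_n)$. Hence there is $\chi_\alpha$ such that $|\alpha(\gamma_n)+n\chi_\alpha|\le\eps n/2$ outside an event of exponentially small probability~\cite[Section~3.1]{DZ}. In particular, $A_{\ii|n}^{-1}$ almost surely expands $R_\alpha$ at the rate $\chi_\alpha$, which is positive by~\eqref{eq:theta}. Splitting off the first letter shows that $R_\alpha$ and $A_i^{-1}R_\alpha$ have the same rate. Let $E_j$ be the sum of the $R_\alpha$ with a given rate $\chi_j$. These spaces are invariant, and (a) and (b) follow.
\end{proof}

\subsection{Entropy at a scale}
Let $X$ be a random vector with finite second moment, $M$ an invertible matrix, and $Z$ an independent standard Gaussian vector. Writing $\mathcal H$ for differential entropy, define
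\[
H(X;M)=I(X;X+MZ)=\mathcal H(X+MZ)-\mathcal H(MZ),\qquad H(X;M'|M)=H(X;M')-H(X;M).
\]
This is a Gaussian version of the entropy at a scale used by Varj\'u~\cite{Varju}. Clearly $H(LX+b;LM)=H(X;M)$ for invertible $L$, and $0\le H(X;M)\le H(X)$ when $X$ takes finitely many values.

\begin{lemma}\label{lem:ent}
\leavevmode
\begin{enumerate}[\rm(a)]
\item $|H(X;M)-H(\lfloor M^{-1}X\rfloor)|\le C$.
\item If $\E|M^{-1}(X-X')|\le R$, then $|H(X;M)-H(X';M)|\le C_R$.
\item If $\|M^{-1}M'\|\le1$, then $H(X;M'|M)$ is non-negative and concave in the law of $X$. In particular, it does not decrease when an independent vector is added to $X$.
\item If $X,U,U'$ are independent, then
\[
0\le H(X+U'+U;M)-H(X+U';M)\le H(X+U;M)-H(X;M)=I(U;X+U+MZ).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may take $M=\mathrm{Id}$. An integer vector with bounded first moment has bounded entropy. With $N=\lfloor X\rfloor$ we have
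\[
I(X;X+Z)=H(N)-H(N|X+Z)+I(X;X+Z|N).
\]
The last two terms are bounded, which proves (a). Part (b) follows from (a) by considering $\lfloor X\rfloor-\lfloor X'\rfloor$.

In (c), $Y=X+MZ$ can be realised as $Y'=X+M'Z$ plus an independent Gaussian vector. Non-negativity is then the data processing inequality. If $\Theta$ is a mixing variable, then $H(X;M'|M)$ exceeds the average of its conditional values given $\Theta$ by $I(\Theta;Y')-I(\Theta;Y)\ge0$.

The identity in (d) is immediate from the definition. The upper bound, which goes back to~\cite{KV}, is again data processing.
\end{proof}

\subsection{Fair pairs}
For $X$ with finitely many values, let
\[
c(X;M)=\max\PP\big(\theta_0<|M^{-1}(X-X')|\le1\big),
\]
where the maximum is over all exchangeable pairs $(X,X')$. Given the unordered pair $\{X,X'\}$, the vector $X$ is uniformly distributed on it. The next lemma is a version of \cite[Lemma~3.2]{OpenAI} for an arbitrary chain of ellipsoids; compare \cite[Theorem~3.4]{Rapaport}. The proof is adapted from~\cite{OpenAI}.

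\begin{lemma}\label{lem:pairs}
Let $M_0,M_1,\dots$ be invertible matrices with $\theta_0|x|\le|M_k^{-1}M_{k+1}x|\le\theta|x|$ for all $k$ and $x$. Let $X$ take finitely many values, and let $S$ be the sum of $K$ independent copies $X_1,\dots,X_K$ of $X$. Then
\[
K\big(H(X)-H(X;M_0)-C\big)\le H(S)+C_K\sum_{k\ge0}c(X;M_k).
\]
\end{lemma}

\begin{proof}
Put $|v|_k=|M_k^{-1}v|$, so that $\theta_0|v|_{k+1}\le|v|_k\le\theta|v|_{k+1}$. Let $u_0,u_1,\dots$ be independent and uniform in $[0,1)^d$, and let $Q_k(x)=\lfloor dM_k^{-1}x+u_k\rfloor$. If $Q_k(x)=Q_k(x')$, then $|x-x'|_k\le1$. All entropies below are conditional on $(u_k)$. The vector $\mathbf Q_k=(Q_k(X_j))_{j\le K}$ determines $(X_j)_{j\le K}$ when $k$ is large. Hence
\begin{equation}\label{eq:chain}
K\big(H(X)-H(Q_0(X))\big)\le H(S)+\sum_{k\ge0}H(\mathbf Q_{k+1}\,|\,\mathbf Q_0,\dots,\mathbf Q_k,S).
\end{equation}
Moreover $H(Q_0(X))\le H(X;M_0)+C$ by Lemma~\ref{lem:ent}(a).

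Fix $k$. Let $(X_j')$ be a conditionally independent copy of $(X_j)$ given $u_0,\dots,u_k$ and $\mathbf Q_0,\dots,\mathbf Q_k$. Let $\mathcal F$ be generated by all the $u_l$, by $\mathbf Q_0,\dots,\mathbf Q_k$ and by $(X_j')$. The $k$-th summand in~\eqref{eq:chain} equals $H(\mathbf Q_{k+1}|\mathcal F,S)$, and the $X_j$ are independent given $\mathcal F$.

Put $z_j=dM_{k+1}^{-1}(X_j-X_j')$. Let $b$ be the least distance from $\mathbb Z$ of any coordinate of any of the vectors $dM_{k+1}^{-1}X_j'+u_{k+1}$. Call $j$ \emph{large} if $|z_j|\ge b/(2K)$, and set $\tau=\sum_j\PP(j\text{ is large}\,|\,\mathcal F)$. Let $G_1$ be the event that at least two indices are large, and $G_2$ the event that $|\sum_jz_j|\ge b/2$. Each requires a large index, so $\PP(G_1\cup G_2|\mathcal F)\le\tau$. By independence, $\PP(G_1|\mathcal F)\le\tau^2$.

Outside $G_1\cup G_2$ every $|z_j|$ is less than $b$, so $Q_{k+1}(X_j)=Q_{k+1}(X_j')$ for all $j$. In any case $|z_j|\le d/\theta_0$, so $\mathbf Q_{k+1}$ has at most $C_K$ possible values given $\mathcal F$. The event $G_2$ is determined by $\mathcal F$ and $S$. The indicator of an event of probability $x$ has entropy at most $2\sqrt x$. Revealing the indicator of $G_1$ therefore gives
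\[
H(\mathbf Q_{k+1}|\mathcal F,S)\le2\E\tau+C_K\E\tau .
\]

The shift $u_{k+1}$ is independent of the $X_j$ and $X_j'$. Conditionally on them, $b\le x$ has probability at most $2dKx$. Thus $\E\tau\le C_K\E|X_1-X_1'|_k$. If $v=X_1-X_1'\ne0$, then there is $l\ge k$ with $|v|_l\le1<|v|_{l+1}$. For this $l$ we have $|v|_l>\theta_0$ and $|v|_k\le\theta^{l-k}$. Since $(X_1,X_1')$ is exchangeable,
\[
\E|X_1-X_1'|_k\le\sum_{l\ge k}\theta^{l-k}c(X;M_l).
\]
Summing over $k$ proves the lemma.
\end{proof}

We also need an upper bound, for products that grow on the left. Here the assumption on $\Gamma$ is used.

\begin{lemma}\label{lem:upper}
Let $\rho>0$, let $j_1,j_2,\ldots\in\I$, and put $M_k=\rho A_{j_k}\cdots A_{j_1}$. Then $\sum_kc(X;M_k)\le CH(X)$ for every $X$ with finitely many values.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1)$ so small that $H(Y;\beta\,\mathrm{Id}\,|\,\beta^{-1}\mathrm{Id})\ge1/2$ whenever $Y$ is uniform on two points at a distance in $[\theta_0,1]$. This is possible because the quantity tends to $\log2$ uniformly as $\beta\to0$. By Lemma~\ref{lem:ent}(c),
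\begin{equation}\label{eq:window}
c(X;M_k)\le2H(X;\beta M_k\,|\,\beta^{-1}M_k).
\end{equation}
Suppose that $k<k'$ and that $M_k/\rho$ and $M_{k'}/\rho$ lie in the same coset $\Gamma_0g$, with $g$ a representative. Then $B=A_{j_{k'}}\cdots A_{j_{k+1}}$ lies in $\Gamma_0$. Since $\Gamma_0$ is abelian, $M_k^{-1}M_{k'}=g^{-1}Bg$, and this matrix has norm at most $C\theta^{k'-k}$.

Colour $k$ by its coset and by its residue modulo a large fixed integer. For $k<k'$ of the same colour we then have $\|M_k^{-1}M_{k'}\|\le\beta^2$, so $H(X;\beta M_k)\le H(X;\beta^{-1}M_{k'})$. Hence the right-hand sides of~\eqref{eq:window} sum to at most $2H(X)$ over each colour.
\end{proof}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:proofentropy}

\subsection{Conditioning on the linear parts}
Suppose that each $i\in\I$ carries a \emph{label} $\omega(i)$ which determines $A_i$. Put $B_n=A_{\ii|n}$ and
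\[
X_n=f_{\ii|n}(0)=\sum_{k=1}^nB_{k-1}t_{i_k}.
\]
Given the labels of $\ii$, the matrices $B_n$ are fixed and the summands are independent. We write $H_\omega$ for an entropy that is computed conditionally on the labels and then averaged over them.

For a subspace $W$, let $U_W$ be an independent standard Gaussian vector in $W$, and put
\[
a_n(W)=H_\omega(X_n+U_W;B_n),\qquad a_n=a_n(\{0\}).
\]
Write $X_{n+m}=X_n+B_nX_m'$ and $B_{n+m}=B_nB_m'$, where the primed variables are built from the letters after time $n$. By Lemma~\ref{lem:ent}(d), $H_\omega(X_{n+m}+U_W;B_n)\ge a_n(W)$. Therefore
\begin{equation}\label{eq:incr}
a_{n+m}(W)-a_n(W)\ge H_\omega\big(B_n^{-1}(X_n+U_W)+X_m';\,B_m'\,\big|\,\mathrm{Id}\big)\ge0 .
\end{equation}
Since $B_n^{-1}$ expands, $B_n^{-1}U_W$ has the law of $U_{B_n^{-1}W}$ plus an independent vector. Also $X_m'$ is uniformly bounded. So Lemma~\ref{lem:ent}(b),(c) give
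\begin{equation}\label{eq:super}
a_{n+m}(W)-a_n(W)\ge\E\,a_m(B_n^{-1}W)-C .
\end{equation}
In particular $a=\lim_na_n/n$ exists. For invariant $W$, subadditivity gives the limit
\[
\hat h(W)=\lim_{n\to\infty}\frac1nH_\omega(X_n\bmod W),\qquad \hat h=\hat h(\{0\}).
\]

\begin{prop}\label{prop:quenched}
There is an invariant subspace $W$ with $a\ge\hat h(W)+\chi(W)$.
\end{prop}

If $a\ge\hat h$, we can take $W=\{0\}$. The next three lemmas treat the case $a<\hat h$.

\subsection{Many pairs at one scale}

\begin{lemma}\label{lem:many}
Suppose that $a<\hat h$. There is $c_1>0$ with the following property. For every $\rho>0$, every $J\in\mathbb N$ and all large $T$, there is a $\sigma$-algebra $\mathcal G$, on an extension of the probability space, such that:
\begin{enumerate}[\rm(i)]
\item the first $T$ labels are $\mathcal G$-measurable, and the letters after time $T$ are independent of $(\mathcal G,\ii|T)$;
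\item given $\mathcal G$, the vector $B_T^{-1}X_T$ has the law of $y+\sum_j\xi_jv_j$, where $y$ and the $v_j$ are $\mathcal G$-measurable and the $\xi_j$ are independent fair signs;
\item with probability at least $c_1$, at least $J$ of the $v_j$ satisfy $\theta_0\rho/2<|v_j|\le\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_n$ be the conditional law of $B_n^{-1}X_n$ given the labels. For a fixed matrix $M$ put $\bar c_n(M)=\E\,c(\eta_n;M)$.

\emph{Step 1: one block.} Choose $K$ with $K(\hat h-a)\ge\#\I\log(K+1)+2$. A sum of $K$ samples from $\eta_n$ is determined by the number of times each letter is used at each of the $n$ positions. Its entropy is therefore at most $n\,\#\I\log(K+1)$.

Fix $k_0\ge0$. Apply Lemma~\ref{lem:pairs} to $\eta_n$ and the chain $(\rho B_k')_{k\ge k_0}$, where $(B'_k)$ is an independent copy of $(B_k)$. By Lemma~\ref{lem:ent}(a), $H(\eta_n;\rho B'_{k_0})\le H(\eta_n;\mathrm{Id})+C_{\rho,k_0}$. Also $\E H(\eta_n)\ge n\hat h$ and $\E H(\eta_n;\mathrm{Id})=na+o(n)$. Taking expectations, we find $n$ such that
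\begin{equation}\label{eq:band}
\sum_{k\ge k_0}\E\,\bar c_n(\rho B_k)\ge n/C_K .
\end{equation}
There are finitely many possible laws $\eta_n$, all finitely supported, so only finitely many terms of this sum are non-zero.

\emph{Step 2: a family of disjoint blocks.} Cover the indices of the non-zero terms by finitely many consecutive intervals of $n$ integers, starting at $k_0$. Keep either the even-numbered or the odd-numbered intervals, whichever carry at least half of the sum. Call them $\Lambda_1<\Lambda_2<\cdots$. Choose $k_j\in\Lambda_j$ uniformly, independently of each other and of $\ii$. For large $T$, the $j$-th \emph{block} consists of the letters at times $T-k_j-n+1,\dots,T-k_j$. These blocks are disjoint.

Put $M_k=\rho A_{i_{T-k+1}}\cdots A_{i_T}$. If $w$ is the word in the $j$-th block, let $Y_j=A_w^{-1}f_w(0)$. The block contributes $\rho M_{k_j}^{-1}Y_j$ to $B_T^{-1}X_T$. Condition on the labels and on the $k_j$, and let $e_j=c(Y_j;M_{k_j})$ for the conditional law of $Y_j$. Independently for each block, extend $Y_j$ to an exchangeable pair $(Y_j,Y_j')$ that attains $e_j$. Call the block \emph{active} if $\theta_0<|M_{k_j}^{-1}(Y_j-Y_j')|\le1$, and let $N$ be the number of active blocks.

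Given the positions, the $j$-th block is independent of $M_{k_j}$. So~\eqref{eq:band} gives
\[
\E N=\sum_j\frac1n\sum_{k\in\Lambda_j}\E\,\bar c_n(M_k)\ge\frac1{2C_K}.
\]
If $j<j'$, then given the positions, block $j'$ is independent of $(e_j,M_{k_{j'}})$. Moreover $k_{j'}$ is independent of $(k_j,\ii)$. Hence
\[
\sum_{j'>j}\E[e_je_{j'}]=\E\Big[e_j\cdot\frac1n\sum_{j'>j}\sum_{k\in\Lambda_{j'}}\bar c_n(M_k)\Big]\le C\,\E e_j,
\]
by Lemma~\ref{lem:upper} and the bound $H(\eta_n)\le n\log\#\I$. It follows that $\E N^2\le(1+2C)\E N$. By the Cauchy--Schwarz inequality, $\PP(N\ge1)\ge c_0$ for some $c_0>0$ that does not depend on $\rho$, $k_0$ or $T$.

\emph{Step 3: many families.} Repeat Steps 1 and 2 a total of $J'\ge2J/c_0$ times. Each time choose $k_0$ so large that the new blocks lie before all the previous ones. The expected number of families with an active block is at least $c_0J'$. So with probability at least $c_1=c_0/2$ there are at least $c_0J'/2\ge J$ such families.

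Let $\mathcal G$ be generated by the first $T$ labels, the positions of the blocks, the letters up to time $T$ outside the blocks, and the unordered pairs $\{Y_j,Y_j'\}$. Then (i)--(iii) hold, with $v_j=\pm\frac12\rho M_{k_j}^{-1}(Y_j-Y_j')$ and the sign fixed by ordering each pair.
\end{proof}

\subsection{From pairs to an invariant subspace}

\begin{lemma}\label{lem:line}
If $a<\hat h$, then $\inf_La_m(L)=ma+o(m)$, where $L$ ranges over the lines through the origin.
\end{lemma}

\begin{proof}
Let $\Delta_m=\inf_La_m(L)-a_m$, which is non-negative by Lemma~\ref{lem:ent}(d). Fix $m$ and put $\rho=\theta_0^m$, so that $\|(B_m')^{-1}\|\le1/\rho$. Put $R=\lceil4(\theta_0\rho)^{-2}\rceil$. Choose $J$ so that among any $J$ vectors in $B(0,\rho)$ there are $R$ within distance $\rho/R$ of each other. Apply Lemma~\ref{lem:many}. By~\eqref{eq:incr} and concavity, for all large $T$,
\[
a_{T+m}-a_T\ge\E\,H_\omega\Big(\sum_j\xi_jv_j+X_m';\,B_m'\,\Big|\,\mathrm{Id}\Big).
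\]
Here the entropy is computed with the $v_j$ held fixed, and $\E$ averages over $\mathcal G$. By Lemma~\ref{lem:ent}(c), we may discard any of the summands $\xi_jv_j$. Discarding all of them shows that the integrand is always at least $a_m-C$.

On the event in Lemma~\ref{lem:many}(iii), keep $R$ of the vectors described there, all within distance $\rho/R$ of one of them, say $v$. Let $S$ be their signed sum. Then $\E|S|^2\le R\rho^2/4\le C$, so $H_\omega(S+X_m';\mathrm{Id})\le C$.

By the $L^1$ Berry--Esseen theorem~\cite{Esseen}, a sum of $R$ fair signs can be coupled with $\sqrt R\,G$, where $G$ is a standard normal variable, so that the mean absolute difference is at most an absolute constant. Hence $\E|S-\sqrt R\,Gv|\le C\rho$. Also $\sqrt R\,|v|\ge1$. By Lemma~\ref{lem:ent}(b),(d),
\[
H_\omega(S+X_m';B_m')\ge H_\omega(\sqrt R\,Gv+X_m';B_m')-C\ge a_m(\R v)-C .
\]

We conclude that $a_{T+m}-a_T\ge a_m+c_1\Delta_m-C$ for all large $T$, where $c_1$ and $C$ do not depend on $m$. Averaging over $T$ gives $c_1\Delta_m\le ma-a_m+C=o(m)$.
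\end{proof}

\begin{lemma}\label{lem:subspace}
If $a<\hat h$, then there is an invariant subspace $W\neq\{0\}$ with $a_m(W)\le ma+o(m)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line} there are lines $L_n$ with $a_n(L_n)=na+o(n)$. Let $\zeta$ be a weak limit point of the measures $\frac1n\sum_{k<n}\mathrm{Law}(B_k^{-1}L_n)$ on projective space. Then $\zeta=\sum_i\mu(i)(A_i^{-1})_*\zeta$. So the span $W$ of the lines in the support of $\zeta$ is invariant.

By~\eqref{eq:incr}, $a_k(L_n)$ is non-decreasing in $k$. Summing~\eqref{eq:super} therefore gives
\[
m\,a_n(L_n)\ge\sum_{k=0}^{n-m}\big(\E\,a_m(B_k^{-1}L_n)-C\big).
\]
The function $L\mapsto a_m(L)$ is continuous, since it is an average of entropies of finite mixtures of non-degenerate Gaussians, up to a constant. Letting $n\to\infty$ along the subsequence yields $\int a_m\,d\zeta\le ma+C$ for every $m$. Thus the non-negative function $a_m(L)-a_m$ has $\zeta$-integral $o(m)$.

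Choose $r=\dim W$ lines in the support of $\zeta$ that span $W$. Take small neighbourhoods of them within the support; each has positive $\zeta$-measure. For every $m$ we can thus pick one line $L^{(l)}$ from each neighbourhood with $a_m(L^{(l)})-a_m=o(m)$. If the neighbourhoods are small enough, the independent sum $U=U_{L^{(1)}}+\dots+U_{L^{(r)}}$ has covariance at least $\beta^2\mathrm{Id}$ on $W$, for a fixed $\beta\in(0,1)$. By Lemma~\ref{lem:ent}(d),
\[
H_\omega(X_m+\beta U_W;B_m)\le H_\omega(X_m+U;B_m)\le a_m+\sum_{l=1}^r\big(a_m(L^{(l)})-a_m\big)=ma+o(m).
\]
Finally, $U_W$ has the law of $\beta U_W+U'$ for an independent Gaussian vector $U'$. By Lemma~\ref{lem:ent}(d), adding $U'$ raises the entropy by at most $I(U';U'+\beta U_W)=r\log(1/\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quenched}]
We use induction on $d$, the case $d=0$ being trivial. We may assume that $a<\hat h$. Let $W$ be given by Lemma~\ref{lem:subspace}, and let $P$ be the orthogonal projection onto $W^\perp\cong\R^d/W$. The quotient IFS has linear parts $\bar A_i=PA_i|_{W^\perp}$. They satisfy~\eqref{eq:theta} and generate a virtually abelian group. We give the quotient the same labels and denote its quantities by a bar.

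Given the labels, the chain rule for differential entropy yields
\[
\mathcal H(X_m+U_W+B_mZ)\ge\mathcal H(PX_m+\bar B_mPZ)+\mathcal H(U_W),
\]
where the terms on the right are computed in $W^\perp$ and $W$. Since $\det B_m=\det\bar B_m\det(B_m|_W)$, we obtain $a_m(W)\ge\bar a_m+m\chi(W)-C$. Hence $a\ge\bar a+\chi(W)$. By induction there is an invariant $W'\supseteq W$ with $\bar a\ge\hat h(W')+\chi(W')-\chi(W)$. This $W'$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix $N$ and $j$. Consider the IFS $\{x\mapsto A_ux+\Pi_jf_u(0)\}_{u\in\I^N}$ on $E_1\oplus\dots\oplus E_j$, with the product weights and the labels $A_u$. It is the $N$-th iterate of the original system modulo $V_j$. Its invariant subspaces correspond to subspaces $W\supseteq V_j$ that are preserved by all $A_u$ with $u\in\I^N$.

Such a subspace need not be preserved by the individual $A_i$, so we first remove this periodicity. Add a further label to each word by passing to the alphabet $\I^N\cup\I^{N+1}$. Give a word $u$ of either length the weight $\frac12\prod_k\mu(u_k)$ and the label $(|u|,A_u)$. A subspace preserved by all products of lengths $N$ and $N+1$ is invariant. Proposition~\ref{prop:quenched}, applied to this system, therefore gives an invariant $W\supseteq V_j$ such that
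\begin{equation}\label{eq:iterate}
a\ge\hat h(W)+\big(N+\tfrac12\big)\big(\chi(W)-\chi(V_j)\big),
\end{equation}
where $a$ and $\hat h$ refer to the new system.

We realise $n$ steps of the new system by cutting $\ii$ into $n$ consecutive words, whose lengths are chosen independently of $\ii$. Their total length lies between $nN$ and $n(N+1)$. As $\Gamma$ has polynomial growth, one label has entropy at most $C\log N$. The map $f_{\ii|nN}\bmod W$ is determined by the $n$ labels, the translation part modulo $W$ after $n$ steps, and the letters $i_{nN+1},\dots,i_{n(N+1)}$. Hence $\hat h(W)\ge Nh(W)-C\log N$, and~\eqref{eq:iterate} gives
\[
a\ge N\kappa_j-C\log N,
\]
with $C$ independent of $N\geq 2$.

Put $m=nN$, and let $w$ be the word produced by the $n$ steps. It extends $\ii|m$ by at most $n$ letters, so $\ell_j(w)$ has at most $e^{Cn}$ possible values given $\ell_j(\ii|m)$. Also $A_{\ii|m}$ is determined by the labels and these extra letters. By Lemma~\ref{lem:ent}(a),
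\[
a_n\le H_\omega(\ell_j(w))+C\le H\big(\ell_j(\ii|m)\,\big|\,A_{\ii|m}\big)+Cn .
\]
Choosing $N$ large, and then any sufficiently large $n$, proves the theorem for all $j$ at once.
\end{proof}

\section{Proof of Theorems~\ref{thm:conc} and~\ref{thm:Lq} and Corollary~\ref{cor:cont}}\label{sec:proofLq}

Fix a small $\eps>0$ and write $\delta=e^{-t}$. Put $n_j=\lfloor t/\chi_j\rfloor$, so that $0=n_{s+1}\le n_s\le\dots\le n_1$. Call an event \emph{likely} if, for some $c=c(\eps)>0$ and all small $\delta$, it has probability at least $1-\delta^c$. The event
\begin{equation}\label{eq:typical}
e^{-\chi_jn-\eps t}|x|\le|A_{\ii|n}x|\le e^{-\chi_jn+\eps t}|x|\qquad(0\le n\le n_1,\ x\in E_j,\ 1\le j\le s)
\end{equation}
is likely. This follows from~\eqref{eq:theta} when $n$ is at most a small multiple of $\eps t$, and from Lemma~\ref{lem:split}(b) otherwise. The constants $C$ below do not depend on $\eps$.

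\subsection{Few cubes carry most of the mass}

\begin{lemma}\label{lem:cover}
There is a family of at most $\delta^{-D-C\eps}$ cubes of $\mathcal D_\delta$ whose union is likely to contain $\pi(\ii)$.
\end{lemma}

\begin{proof}
The function $g=h+\chi$ is submodular on invariant subspaces:
\[
g(W+W')+g(W\cap W')\le g(W)+g(W').
\]
Indeed, $\chi$ satisfies this with equality. The maps $f_u\bmod W$ and $f_u\bmod W'$ each determine $f_u\bmod(W+W')$, and together they determine $f_u\bmod(W\cap W')$. This gives the inequality for $h$.

Suppose that $W'\supseteq V_{j+1}$ and $W\supseteq V_j$ attain the infima defining $\kappa_{j+1}$ and $\kappa_j$ up to errors $\eps'$ and $\eps$. Since $W\cap W'\supseteq V_{j+1}$, submodularity shows that $W+W'$ attains $\kappa_j$ up to $\eps+\eps'$. So there are invariant subspaces
\[
\{0\}=W_{s+1}\subseteq W_s\subseteq\dots\subseteq W_1\subseteq W_0=\R^d
\]
such that, for $1\le j\le s$,
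\begin{equation}\label{eq:nested}
W_j\supseteq V_j,\qquad h(W_j)+\chi(W_j)-\chi(V_j)\le\kappa_j+s\eps .
\end{equation}

Let $w_j=i_{n_{j+1}+1}\ldots i_{n_j}$. The \emph{record} of $\ii$ consists of the matrices $A_{\ii|n_j}$ and the maps $f_{w_j}\bmod W_j$, for $1\le j\le s$. The matrices have polynomially many values in $t$. Choose $m$ with $H(f_{\ii|m}\bmod W_j)\le m(h(W_j)+\eps)$ for all $j$. Cut $w_j$ into words of length $m$ and a bounded remainder. The maps of these words modulo $W_j$ are independent and identically distributed. By Hoeffding's inequality, it is likely that the sequence of these maps is one of probability at least $\exp(-(n_j-n_{j+1})h(W_j)-C\eps t)$. Hence, on a likely event on which~\eqref{eq:typical} also holds, the number of records is at most
\begin{equation}\label{eq:records}
\exp\Big(\sum_{j=1}^s(n_j-n_{j+1})h(W_j)+C\eps t\Big).
\end{equation}

If $\ii$ and $\ii'$ in this event have the same record, then
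\[
\pi(\ii)-\pi(\ii')=\sum_{j=0}^sA_{\ii|n_{j+1}}z_j,\qquad z_j\in W_j,\quad|z_j|\le C .
\]
In each $E_k$ choose an orthonormal basis adapted to the flag $(W_j\cap E_k)_j$. Consider a basis vector that lies in $W_j\cap E_k$ and is orthogonal to $W_{j+1}\cap E_k$. By Lemma~\ref{lem:split}(a), only $z_0,\dots,z_j$ contribute to the corresponding coordinate of $\pi(\ii)-\pi(\ii')$. By~\eqref{eq:typical}, this coordinate has modulus at most $Ce^{-\chi_kn_{j+1}+\eps t}$. Its range is thus covered by at most
\[
Ce^{\eps t}\exp\Big(\chi_k\sum_{k\le l\le j}(n_l-n_{l+1})\Big)
\]
intervals of length $\delta$, where the sum is empty if $j<k$. Multiply over all basis vectors, and note that $\sum_{k\le l}\chi_k\dim(W_l\cap E_k)=\chi(W_l)-\chi(V_l)$. The points with a given record are therefore covered by at most
\[
\exp\Big(\sum_{l=1}^s(n_l-n_{l+1})\big(\chi(W_l)-\chi(V_l)\big)+C\eps t\Big)
\]
cubes. Combining this with~\eqref{eq:records}, \eqref{eq:nested} and~\eqref{eq:D} proves the lemma.
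\end{proof}

\subsection{Little mass lies in heavy cubes}
The next argument is a non-conformal relative of the submultiplicativity used in~\cite{SS}.

\begin{lemma}\label{lem:light}
There is a likely event $G$ such that $\PP(G\cap\{\pi(\ii)\in Q\})\le\delta^{D-C\eps}$ for all $Q\in\mathcal D_\delta$.
\end{lemma}

\begin{proof}
Take $m\ge1/\eps$ from Theorem~\ref{thm:entropy}, and cut $\ii$ into words $u_1,u_2,\dots$ of length $m$. For $k\le K=\lfloor(1-2\eps)t/(m\chi_1)\rfloor$, let $j(k)$ be the largest $j$ with $\chi_jkm\le(1-2\eps)t$. Let $P_k$ be the conditional probability of the observed value of $\ell_{j(k)}(u_k)$ given $A_{u_k}$. The variables $-\log P_k$ are independent and bounded, and their means are at least $m(\kappa_{j(k)}-\eps)$. The number of $k$ with $j(k)=j$ is
\[
(1-2\eps)\frac tm\Big(\frac1{\chi_j}-\frac1{\chi_{j+1}}\Big)+O(1).
\]
By Hoeffding's inequality, it is likely that $\prod_{k\le K}P_k\le\delta^{D-C\eps}$. Let $G$ be the event that this bound and~\eqref{eq:typical} both hold.

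Fix $x\in Q$, and condition on values of $A_{u_1},\dots,A_{u_K}$ that are compatible with~\eqref{eq:typical}. Let $j=j(k)$ and $y=f_{u_1\ldots u_{k-1}}(0)$. There is $z\in F$ such that
\[
\Pi_jA_{u_k}^{-1}f_{u_k}(0)=A_{\ii|km}^{-1}\Pi_j(\pi(\ii)-y)-\Pi_jz .
\]
By~\eqref{eq:typical} and the choice of $j$, we have $\|A_{\ii|km}^{-1}\Pi_j\|\le C/\delta$. So if $\pi(\ii)\in Q$, the left-hand side lies within distance $C$ of $A_{\ii|km}^{-1}\Pi_j(x-y)$. Hence $\ell_j(u_k)$ belongs to a set $\Omega_k$ that is determined by $u_1,\dots,u_{k-1}$ and has at most $C$ elements. This constant does not depend on $m$.

Given the previous words, the conditional mean of $P_k^{-1}\mathbf 1\{\ell_{j(k)}(u_k)\in\Omega_k\}$ is at most $\#\Omega_k$. Therefore the conditional mean of $\mathbf 1\{\pi(\ii)\in Q\}\prod_kP_k^{-1}$ is at most $C^K\le\delta^{-C\eps}$. The lemma follows from the definition of $G$.
\end{proof}

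\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Apply Lemmas~\ref{lem:cover} and~\ref{lem:light} with a small multiple of $\eps$, so that their exponents differ from $D$ by at most $\eps/2$. For $Q\in\mathcal D_\delta$, let $Q^*$ be the union of the cubes within distance $\delta$ of $Q$. Call $Q$ \emph{bad} if $\nu(Q)<\delta^{D+\eps}$ or $\nu(Q^*)>\delta^{D-\eps}$.

By Lemma~\ref{lem:cover}, the bad cubes of the first kind have total mass at most $\delta^{\eps/2}+\delta^c$. Let $\nu'$ be the image under $\pi$ of the restriction of $\PP$ to the complement of $G$. By Lemma~\ref{lem:light}, a bad cube of the second kind satisfies $\nu(Q)\le\nu(Q^*)\le2\nu'(Q^*)$ when $\delta$ is small. The sets $Q^*$ have bounded overlap, so these cubes have total mass at most $C\delta^c$. After decreasing $c$, we obtain
\begin{equation}\label{eq:bad}
\sum_{Q\text{ bad}}\nu(Q)\le\delta^c .
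\end{equation}
The theorem follows, because $Q\subseteq B(x,\delta)\subseteq Q^*$ for $x\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
Fix $\eps>0$ and let $c$ be as in~\eqref{eq:bad}. The cubes that are not bad contribute between $\frac12\delta^{(q-1)D+\eps|q-1|}$ and $\delta^{(q-1)D-\eps|q-1|}$ to the sum in~\eqref{eq:grid}. At most $C\delta^{-d}$ cubes have positive mass. So for $q>1/2$, the Cauchy--Schwarz and H\"older inequalities give
\[
\sum_{Q\text{ bad}}\nu(Q)^q\le\delta^{c/2}\Big(\sum_Q\nu(Q)^{2q-1}\Big)^{1/2}\le C\delta^{c/2-d|q-1|}.
\]
This is smaller than $\delta^{(q-1)D}$ for small $\delta$, once $(d+D)|q-1|<c/2$. For all such $q$, both $\underline T(\nu,q)$ and $\overline T(\nu,q)$ lie within $\eps|q-1|$ of $(1-q)D$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
(a) By the standard covering argument, a non-empty level set has Hausdorff dimension at most $\alpha q+\overline T(\nu,q)$ for every $q>0$. By Theorem~\ref{thm:Lq}, this equals $\alpha+(q-1)(\alpha-D)+o(|q-1|)$. It is less than $\alpha$ for $q$ close to $1$ on the appropriate side.

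(b) Fix $\eps>0$, let $c$ be given by Theorem~\ref{thm:conc} for $\mu$, and let $0<\eta<\min\{c,\eps\}$. Choose $n\le C\log(1/\delta)$ such that every $f_u(F)$ with $u\in\I^n$ has diameter at most $\delta$. If $\mu'$ is close enough to $\mu$, then the probabilities of such a word under $\mu$ and $\mu'$ differ by a factor of at most $\delta^{-\eta}$, for all small $\delta$.

Call $u$ \emph{good} if $f_u(F)$ contains a point $y$ that satisfies the bounds of Theorem~\ref{thm:conc} at the radii $\delta$ and $5\delta$. The other words have total $\mu'$-probability $O(\delta^{c-\eta})$. If $u$ is good and $x\in f_u(F)$, then
\[
\delta^{D+\eps+\eta}\le\delta^\eta\nu_\mu(B(y,\delta))\le\nu_{\mu'}(B(x,3\delta))\le\delta^{-\eta}\nu_\mu(B(y,5\delta))\le\delta^{-\eta}(5\delta)^{D-\eps}.
\]
The Borel--Cantelli lemma now gives $|\dim_{\mathrm H}\nu_{\mu'}-D|\le2\eps$.
\end{proof}

\end{document}
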